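\documentclass[11pt,journal,twocolumn]{IEEEtran}
\usepackage{cite}
\usepackage[cmex10]{amsmath}
\usepackage{amsfonts,amsthm,amssymb,bm}
\usepackage[T1]{fontenc}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{fact}{Fact}
\newtheorem{rem}{Remark}
\theoremstyle{definition}
\newtheorem{defs}{Definition}

\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\bC}{\bm{C}}
\newcommand{\bR}{\bm{R}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\ex}{\mathbb{E}}
\newcommand{\defeq}{\overset{\text{def}}{=}}

\begin{document}

\title{Sampling Constrained Asynchronous Communication\\ with Synchronous Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A receiver waits for a message that arrives at a random time, and may look at only a fraction $\rho$ of the channel outputs. Tchamkerten, Chandar, and Caire showed that no $\rho>0$ reduces the capacity per unit cost, and that under adaptive sampling it does not increase the delay either. Does the proof need an asynchronous coding theorem?

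It does not. A receiver that rarely wakes up is unlikely to be awake by mistake when the message comes, so misaligned decoding windows need no analysis. The theorem then follows from the ordinary synchronous coding theorem and a union bound over three events. We also give a short proof of the companion theorem on non-adaptive sampling, including its delay converse, and we recover in one paragraph the later result that a sampling frequency $\omega(1/B)$ suffices for $B$-bit messages.
\end{abstract}

\section{Introduction}\label{intro}

\IEEEPARstart{A}{} sensor that reports rare events leaves the channel idle almost all the time. Its receiver cannot predict when a report will come, and spends most of its energy listening to noise.

In the model of Chandar, Tchamkerten, and Tse \cite{CTT}, a $B$-bit message reaches the transmitter at a time that is uniform over $2^{\beta B}$ possibilities. Channel inputs have costs, and the receiver must decode soon after the message arrives. The capacity per unit cost of this model is determined in \cite{CTT}.

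Tchamkerten, Chandar, and Caire \cite{TCC} restricted the receiver to a fraction $\rho$ of the outputs. Their main theorem is that, for all $\beta>0$ and $\rho>0$, an adaptive receiver attains both the capacity per unit cost and the minimum delay of full sampling. A non-adaptive receiver attains the same capacity with a delay that is longer by an explicit factor.

How much does it take to prove this? The proof in \cite{TCC} switches between a sparse and a dense sampling mode, and in the dense mode it slides a typicality decoder along the outputs. That decoder meets windows that overlap the codeword at the wrong offset. These are controlled by a random coding analysis taken from \cite{CTT}, followed by expurgation.

In this paper such windows are avoided. The transmitter starts only at regularly spaced checkpoints, and the receiver wakes up only if it sees a short preamble at a checkpoint. False wake-ups have to be rare for the sampling constraint to hold. The same estimate shows that, with high probability, none occurs within a codeword length before the transmission. Every window that is decoded is then either pure noise or exactly the codeword. So any good constant composition code for the \emph{synchronous} channel will do, once its decoding sets are trimmed to reject noise. No random codebook, sliding decoder, or type counting appears, and no result about asynchronous channels is assumed.

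We now review related work and the origin of the ingredients. The channel model goes back to \cite{CTW,TCW}. The closest works after \cite{TCC} are those of Chandar and Tchamkerten \cite{CT} and of Li and Tchamkerten \cite{LT}. They lower the sampling frequency to $\omega(1/B)$ by means of a cascade of confirmation tests of growing length, started at regularly spaced instants. The second also obtains exact synchronization and second order asymptotics, which we do not address, and it uses slack in the delay to reduce the effective asynchronism.

The constant preamble is from \cite{TCC}, as are the two sampling patterns that we use in the non-adaptive case. Timing a preamble to meet the receiver's periodic samples is the principle of the WiseMAC protocol \cite{ED}. Separating codewords from noise by a likelihood ratio is familiar from \cite{Pol} and from the slotted model of \cite{WCCW,Mer}. Our converse uses the auxiliary channel method of \cite{PPV}, which was applied to asynchronism in \cite{Pol}. Abandoning a test early is Wald's idea, and it is used to save observations in \cite{BV}. What we add is the reduction to synchronous codes described above, and a short counting proof of the delay converse.

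Section~\ref{model} recalls the model, Section~\ref{results} states the results, and Section~\ref{analysis} proves them.

\section{Model and Performance Criterion}\label{model}

The model is that of \cite{TCC}. Intervals are intervals of integers, logarithms are binary, and limits are taken as $B\to\infty$.

A discrete memoryless channel $Q$ has finite input alphabet $\cX\cup\{\star\}$ and finite output alphabet $\cY$. We write $Q_x=Q(\cdot|x)$. Codewords use symbols of $\cX$, which may or may not contain the idle symbol $\star$. Symbol $x\in\cX$ has cost $k(x)$, which is zero if $x=\star$ and positive otherwise. Symbols of infinite cost are useless and are discarded.

Fix $\beta>0$, and let $M=2^B$ and $A=\lceil 2^{\beta B}\rceil$. A message $m\in[1,M]$ arrives at a time $\nu$ that is uniform on $[1,A]$ and independent of $m$. The transmitter sends a codeword $c(m)\in\cX^n$ starting at a time $\sigma=\sigma(\nu,m)\in[\nu,A]$. At all other times the input is $\star$, and the output is called noise.

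The receiver observes the outputs $Y_i$ at times $S_1<S_2<\cdots$ in $[1,A+n-1]$. Sampling is \emph{adaptive} if each $S_j$ may depend on the earlier samples, and \emph{non-adaptive} if the sampling times are independent of the outputs. After $\tau$ samples, where $\tau$ is a stopping time of the sampled sequence, the receiver declares a message $\hat m$. We write $T\defeq S_\tau$ for the time of this decision. The receiver may be randomized. A code $\cC$ consists of the codebook, the rule $\sigma$, and the receiver, and $\pr_m$ denotes probability given $m$.

\begin{defs}[Performance of a Code]
The error probability of $\cC$ is $\max_m\pr_m(\hat m\ne m)$, and its cost is
$$K(\cC)\defeq\max_m\sum_{i=1}^n k(c_i(m)).$$
Its sampling frequency $\rho(\cC,\varepsilon)$ is the least $f$ with
$$\min_m\pr_m(\tau/T\le f)\ge1-\varepsilon,$$
and its delay $d(\cC,\varepsilon)$ is the least integer $d$ with
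$$\min_m\pr_m(T<\nu+d)\ge1-\varepsilon.$$
\end{defs}

\begin{defs}[Capacity per Unit Cost]\label{def:cap}
Codes $\{\cC_B\}$ achieve rate $\bR$ at sampling frequency $\rho$ if, for some $\varepsilon_B\to0$ and all large $B$,
\begin{enumerate}
\item the error probability is at most $\varepsilon_B$;
\item $B/K(\cC_B)\ge\bR-\varepsilon_B$;
\item $\rho(\cC_B,\varepsilon_B)\le\rho+\varepsilon_B$;
\item $\log d(\cC_B,\varepsilon_B)\le\varepsilon_BB$.
\end{enumerate}
The supremum of the achievable rates is $\bC_{\rm a}(\beta,\rho)$ under adaptive sampling and $\bC_{\rm na}(\beta,\rho)$ under non-adaptive sampling. At $\rho=1$ the two coincide and are written $\bC(\beta,1)$.
\end{defs}

For a distribution $P$ on $\cX$ with output distribution $PQ$, let
\begin{align*}
I(P)&\defeq\textstyle\sum_xP(x)D(Q_x\|PQ),\\
J(P)&\defeq\textstyle\sum_xP(x)D(Q_x\|Q_\star),\\
\kappa(P)&\defeq\textstyle\sum_xP(x)k(x),\\
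r(P)&\defeq\min\{I(P),\,J(P)/(1+\beta)\}.
\end{align*}
Thus $I(P)$ is the mutual information, and $J(P)=I(P)+D(PQ\|Q_\star)$ may be infinite.

\begin{thm}[Full sampling, \cite{CTT}]\label{thm:full}
$$\bC(\beta,1)=\bC\defeq\sup_{P:\,\kappa(P)>0}\frac{r(P)}{\kappa(P)}.$$
\end{thm}

We do not assume this theorem, since it falls out of the proofs below. If $\bC=0$, the converse shows that no positive rate is achievable, so we suppose that $\bC>0$. The reference delay is $n_B^*\defeq B/r^*$, where
\begin{equation}\label{rstar}
r^*\defeq\lim_{R\uparrow\bC}\ \sup\{r(P):r(P)\ge R\,\kappa(P)\}.
\end{equation}
This is the quantity $n_B^*$ of \cite{TCC}, written so as to cover infinite divergences.\footnote{In \cite{TCC}, $n_B^*$ is the least value of $B/(\bC\kappa(P))=B/r(P)$ over the maximizers $P$ in Theorem~\ref{thm:full}. If every $D(Q_x\|Q_\star)$ is finite, then $r$ is continuous and the two definitions agree by compactness. In general ours is no larger. If it is smaller, our achievability results are stronger than those stated in \cite{TCC}, and they show that the lower bounds must be stated with \eqref{rstar}.} Statements that involve $n_B^*$ assume $\bC<\infty$ and $r^*>0$. Both hold whenever the supremum $\bC$ is attained, as is taken for granted in \cite{TCC}.

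\section{Results}\label{results}

The next two theorems are Theorems 2 and 3 of \cite{TCC}. In both, $\beta>0$ and $0<\rho\le1$ are arbitrary.

\begin{thm}[Non-adaptive sampling]\label{thm:na}
We have $\bC_{\rm na}(\beta,\rho)=\bC(\beta,1)$. Let
$$\lambda\defeq\begin{cases}1/\rho&\text{if $\star\in\cX$ or $\rho=1$,}\\(1+\rho)/\rho&\text{otherwise.}\end{cases}$$
Non-adaptive codes that achieve rates $\gamma\bC(\beta,1)$, $\gamma\le1$, at sampling frequency $\rho$ satisfy
$$\liminf_{\gamma\to1}\ \liminf_{B\to\infty}\frac{d(\cC_B,\varepsilon_B)}{n_B^*}\ge\lambda.$$
Some such codes have $\gamma=1$ and delay at most $(\lambda+o(1))n_B^*$.
\end{thm}

The statement in \cite{TCC} does not single out $\rho=1$. The exception is needed, because by the next theorem full sampling achieves delay $(1+o(1))n_B^*$ whether or not $\star\in\cX$.

\begin{thm}[Adaptive sampling]\label{thm:a}
We have $\bC_{\rm a}(\beta,\rho)=\bC(\beta,1)$, and this rate is achieved at sampling frequency $\rho$ with
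$$d(\cC_B,\varepsilon_B)=(1+o(1))\,n_B^*.$$
Even under full sampling, codes that achieve this rate have delay at least $(1-o(1))n_B^*$.
\end{thm}

The scheme behind Theorem~\ref{thm:a} has three time scales: a preamble length $\ell$, a spacing $L$ between checkpoints, and a block length $n$, with
$$\log n\ll\ell\ll L\ll n.$$
Because $\ell\ll L$, looking for the preamble takes a vanishing fraction of the outputs. Because $L\ll n$, waiting for a checkpoint adds negligible delay. Because $\ell\gg\log n$, noise imitates the preamble with probability $o(1/n)$. Such false alarms therefore add few samples, and they do not interfere with the codeword.

\begin{rem}\label{rem}
If the search for the preamble is abandoned as soon as it looks unpromising, the same scheme achieves rate $\bC$ and delay $(1+o(1))n_B^*$ with $\rho(\cC_B,\varepsilon_B)\le\rho_B$, for any $\rho_B=\omega(1/B)$. This is the achievability part of the main theorem of \cite{CT} at capacity, obtained without a cascade of tests. The proof closes Section~\ref{analysis}.
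\end{rem}

\section{Analysis}\label{analysis}

We use two textbook facts. The first is the synchronous coding theorem for constant composition codes, and the second is the data processing inequality applied to one event.

\begin{fact}[{\cite[Theorem 10.2]{CK}}]\label{fact:code}
Let $0<u<I(P)$ and $n=\lceil B/u\rceil$, and let $P_n$ be types of length $n$ sequences with $P_n\to P$. There are $2^B$ words $c(m)$ of type $P_n$ and disjoint sets $\cD_m\subseteq\cY^n$ with $\min_mQ^n(\cD_m|c(m))\to1$.
\end{fact}

\begin{fact}\label{fact:dp}
For probability measures $\mu,\mu'$ and any event $\cG$,
$$D(\mu\|\mu')\ge\mu(\cG)\log\frac1{\mu'(\cG)}-1.$$
\end{fact}

The scheme for Theorem~\ref{thm:a} needs only the next lemma. We present that scheme first because the non-adaptive one reuses it.

\begin{lem}\label{lem:code}
There are codebooks $\{c(m)\}$ of length $n\le B^2$ and cost $K$, with disjoint decoding sets $\cD_m$, such that
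\begin{itemize}
\item[(a)] $B/K\to\bC$ and $B/n\to r^*$;
\item[(b)] $\min_mQ^n(\cD_m|c(m))\to1$;
\item[(c)] $Q_\star^n(\bigcup_m\cD_m)\le1/(AB)$.
\end{itemize}
\end{lem}

\begin{IEEEproof}
Fix $P$ and $0<u<r(P)$. Take the code of Fact~\ref{fact:code}, with $P_n$ having the same support as $P$. Keep in $\cD_m$ only the sequences $y$ with
$$Q^n(y|c(m))\ge ABM\cdot Q_\star^n(y).$$
Summing over $y$ gives $Q_\star^n(\cD_m)\le1/(ABM)$, and hence (c).

When $c(m)$ is sent, the law of
$$\frac1n\log\frac{Q^n(Y^n|c(m))}{Q_\star^n(Y^n)}$$
does not depend on $m$. By the law of large numbers for each input letter, this variable tends in probability to $J(P)\in(0,\infty]$. Since $\frac1n\log(ABM)\to(1+\beta)u<J(P)$, property (b) survives the trimming.

For these codes $(B/K,B/n)\to(u/\kappa(P),u)$. By \eqref{rstar} this limit can be made to approach $(\bC,r^*)$. Letting $P$ and $u$ vary slowly enough with $B$ gives (a) and $n\le B^2$.
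\end{IEEEproof}

\begin{IEEEproof}[Achievability of Theorem~\ref{thm:a}]
Since $\bC>0$, some $a\in\cX$ has $Q_a\ne Q_\star$. Choose $b\in\cY$ and $\theta$ with $Q_\star(b)<\theta<Q_a(b)$. By Hoeffding's inequality there is $\alpha>0$ such that, among $j$ independent samples from $Q_\star$ or from $Q_a$, the frequency of $b$ falls on the wrong side of $\theta$ with probability at most $e^{-\alpha j}$. Take the code of Lemma~\ref{lem:code} and set
$$\ell=\lceil B^{1/4}\rceil,\quad L=\ell^2,\quad N=\ell+n,\quad p=e^{-\alpha\ell}.$$
Note that $Np\to0$.

\emph{Scheme.} The \emph{checkpoints} are the times $s\in[1,A]$ with $s\equiv A\pmod L$. At the first checkpoint $\sigma\ge\nu$, the transmitter sends a \emph{packet} of length $N$, made of $\ell$ copies of $a$ followed by $c(m)$.

For each checkpoint $s$, the receiver samples the \emph{probe} $[s,s+\ell)$. It raises an \emph{alarm} if more than $\theta\ell$ of these outputs equal $b$. After an alarm it also samples the \emph{block} $[s+\ell,s+N)$, and if these $n$ outputs lie in some $\cD_j$ it stops and declares $j$. Checkpoints are handled in parallel, and a time requested by several of them is sampled once. If the receiver has not stopped by its last sample, it declares any message.

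\emph{Error and delay.} Fix $m$ and $\nu$. Checkpoints after $\sigma$ cannot produce a decision until after time $\sigma+N-1$. So the receiver declares $m$ at time $T=\sigma+N-1$ unless one of three events occurs.
\begin{itemize}
\item $\cE_1$: there is no alarm at $\sigma$, or the block of $\sigma$ is not in $\cD_m$. By (b), this has probability at most $p+o(1)$.
\item $\cE_2$: the block of some checkpoint $s\le\sigma-N$ is in $\bigcup_j\cD_j$. These blocks are noise, so by (c) this has probability at most $1/B$.
\item $\cE_3$: there is an alarm at some checkpoint $s\in(\sigma-N,\sigma)$. These probes are noise because $\ell\le L$, so this has probability at most $Np$.
\end{itemize}
All three bounds vanish uniformly in $m$ and $\nu$. Since $0\le\sigma-\nu<L$, the delay lies between $N$ and $N+L$, so it is $(1+o(1))n$. The preamble costs $o(B)$. By (a), the rate per unit cost tends to $\bC$ and the delay is $(1+o(1))n_B^*$.

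\emph{Sampling.} Let $F$ be the total number of samples requested by the checkpoints before $\sigma$. There are at most $\sigma/L$ of these checkpoints. Their probes are noise, so each requests at most $\ell+np$ samples on average. Outside $\cE_1\cup\cE_2\cup\cE_3$ we have $\tau\le F+N$ and $T\ge\sigma\ge\nu$, hence $\tau/T\le F/\sigma+N/\nu$. For every $m$,
\begin{equation}\label{count}
\ex_m\Big[\frac F\sigma+\frac N\nu\Big]\le\frac{\ell+np}{L}+\frac{N(1+\ln A)}{A},
\end{equation}
and the right side tends to $0$ because $\beta>0$. By Markov's inequality, $\tau/T\to0$ in probability, uniformly in $m$. Thus Definition~\ref{def:cap} is met for every $\rho>0$, with $\varepsilon_B\to0$ slowly enough.
\end{IEEEproof}

\begin{IEEEproof}[Achievability of Theorem~\ref{thm:na}]
If $\rho=1$, sample every output and run the scheme above. Now let $\rho<1$.

\emph{Case $\star\in\cX$.} Space the checkpoints $L'=\lceil L/\rho\rceil$ apart, and call the first $L$ times of each period \emph{active}. The transmitter sends the packet on active times, starting at the first checkpoint $\sigma\ge\nu$, and fills the gaps with $\star$ at no cost. The receiver samples all active times and applies the previous decision rule to them.

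On the active times this is the previous scheme, with at most $A$ checkpoints, so the bounds on $\cE_1,\cE_2,\cE_3$ still hold. The delay is at most $(N/L+2)L'=(1+o(1))n/\rho$, and $\tau\le\rho T+L$.

\emph{Case $\star\notin\cX$.} Space the checkpoints $L'=\lceil n/\rho\rceil$ apart, and send $c(m)$ with no preamble at the first checkpoint $\sigma\ge\nu$. The receiver samples $[s,s+n)$ for every checkpoint $s$, and declares $j$ as soon as such a block lies in some $\cD_j$.

The blocks before $\sigma$ are noise. By (b) and (c), the receiver declares $m$ at time $\sigma+n-1$ with probability $1-o(1)$. The delay is at most $L'+n=(1+o(1))n(1+\rho)/\rho$, and $\tau\le\rho T+n$.

In both cases $T\ge\nu$ with probability $1-o(1)$, and $\nu/B^2\to\infty$ in probability. So the sampling frequency is at most $\rho+o(1)$.
\end{IEEEproof}

We turn to the converses. Take any codes that achieve a positive rate at sampling frequency $\rho$, with length $n$, cost $K$, and delay $d=2^{o(B)}$. Let $m$ be uniform, and let $\cG$ be the event that
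$$\hat m=m,\quad\nu\le T<\nu+d,\quad\tau\le(\rho+\varepsilon_B)T.$$
The outputs before $\nu$ are independent of $m$, so $\pr(\hat m=m,\,T<\nu)\le1/M$. Hence $\pr(\cG)\to1$. Fix any randomness used by the code at a value for which this remains true.

Let $\cS$ be the set of sampling times if the receiver is non-adaptive, and the set of all times otherwise. The codeword positions that can be observed before the deadline form the set
$$W\defeq\cS\cap[\sigma,\sigma+n)\cap[\nu,\nu+d),$$
which is a function of $(m,\nu)$. Let $w=\ex|W|$, let $X_i$ be the input at time $i$, and let $P$ be a distribution on $\cX$ with
$$wP(x)=\ex\,|\{i\in W:X_i=x\}|.$$

\begin{lem}\label{lem:conv}
$w\,r(P)\ge(1-o(1))B$.
\end{lem}

\begin{IEEEproof}
For a distribution $V$ on $\cY$, let $\pr_V$ be the law obtained by drawing the outputs in $[\sigma,\sigma+n)$ independently from $V$. The event $\cG$ is determined by $m$, $\nu$, and the outputs at times in $\cS$ before $\nu+d$. Apply Fact~\ref{fact:dp} to the laws of these variables under $\pr$ and $\pr_V$. Given $(m,\nu)$, they are product laws that differ only on $W$, so
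$$w\sum_xP(x)D(Q_x\|V)\ge\pr(\cG)\log\frac1{\pr_V(\cG)}-1.$$

First take $V=Q_\star$. The left side is $wJ(P)$. Under $\pr_V$ the pair $(\hat m,T)$ is independent of $(m,\nu)$, so $\pr_V(\cG)\le d/(MA)$. Hence $wJ(P)\ge(1-o(1))(1+\beta)B$.

Next take $V=PQ$. The left side is $wI(P)$. Under $\pr_V$ and given $\nu$, the law of the outputs before $\nu+d$ depends on $m$ only through $\min\{\sigma,\nu+d\}$, which takes at most $d+1$ values. For each value, the disjoint events $\{\hat m=j,\,T<\nu+d\}$, $j\in[1,M]$, have total probability at most one. So $\pr_V(\cG)\le(d+1)/M$, and $wI(P)\ge(1-o(1))B$.
\end{IEEEproof}

\begin{IEEEproof}[Converse of Theorems~\ref{thm:full} and \ref{thm:a}]
We may assume $\bC<\infty$. Let $k_0=\min_{x\in\cX}k(x)$. Splitting the mean cost between $W$ and the other codeword positions gives $K\ge w\kappa(P)+k_0(n-w)$. Therefore
\begin{align}
(1-o(1))B&\le w\,r(P)\le\bC\,w\,\kappa(P)\nonumber\\
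&\le\bC\,\big(K-k_0(n-w)\big).\label{chain}
\end{align}
So no rate above $\bC$ is achievable. Together with the schemes above, this proves $\bC_{\rm na}(\beta,\rho)=\bC_{\rm a}(\beta,\rho)=\bC(\beta,1)=\bC$.

If the codes achieve $\bC$, then $\bC K\le(1+o(1))B$, so every term of \eqref{chain} is $(1+o(1))B$. Thus $r(P)/\kappa(P)\to\bC$, and $r(P)\le r^*+o(1)$ by \eqref{rstar}. We obtain
\begin{equation}\label{tight}
w\ge(1-o(1))n_B^*,\qquad k_0(n-w)=o(B).
\end{equation}
Since $d\ge w$, the delay bound of Theorem~\ref{thm:a} follows.
\end{IEEEproof}

\begin{IEEEproof}[Delay Converse of Theorem~\ref{thm:na}]
Suppose the bound fails. Picking one long code from each of a sequence of families with $\gamma\to1$ gives codes, for infinitely many $B$, that achieve $\bC$ and violate the bound by a fixed factor. Our arguments are valid along any subsequence of $B$, so it suffices to treat $\gamma=1$, where \eqref{tight} holds.

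Delete from $\cS$ all times from $A+d$ on, which changes neither $\cG$ nor $W$. Since $\pr(\cG)\to1$, some outcome in $\cG$ has $\nu\ge(1-o(1))A$. For this outcome $|\cS\cap[1,T]|\le(\rho+\varepsilon_B)T$ and $\nu\le T<A+d$. As $d=o(A)$, it follows that
\begin{equation}\label{density}
|\cS|\le(\rho+o(1))A.
\end{equation}

\emph{Case $\star\in\cX$ or $\rho=1$.} A given time lies in $[\nu,\nu+d)$ with probability at most $d/A$. Hence $w\le d|\cS|/A\le(\rho+o(1))d$, and \eqref{tight} gives the claim.

\emph{Case $\star\notin\cX$ and $\rho<1$.} Here $k_0>0$. By \eqref{tight}, $n\ge w\ge(1-o(1))n_B^*$ and $\ex[n-|W|]=o(n)$. By Markov's inequality there is $\eta\to0$ such that $|W|\ge(1-\eta)n$ with probability at least $1-\eta$.

Call an integer $s$ \emph{good} if $[s,s+n)$ contains at least $(1-\eta)n$ points of $\cS$. Put $v=d-\lceil(1-\eta)n\rceil+1$ and
$$U=\bigcup_{s\text{ good}}[s,s+n),\qquad U'=\bigcup_{s\text{ good}}(s-v,s].$$
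When $|W|\ge(1-\eta)n$, the time $\sigma$ is good, and $|W|\le\nu+d-\sigma$ gives $0\le\sigma-\nu<v$. So $\nu\in U'$ with probability at least $1-\eta$, that is, $|U'|\ge(1-\eta)A$.

Let $g_1,g_2,\ldots$ be the differences between consecutive good integers. Then
\begin{align*}
|U|&=n+\textstyle\sum_j\min\{g_j,n\},\\
|U'|&=v+\textstyle\sum_j\min\{g_j,v\}.
\end{align*}
Comparing term by term gives $|U|\ge\min\{1,n/v\}\,|U'|$.

A minimal cover of $U$ by intervals $[s,s+n)$ with $s$ good covers no point three times, so it has at most $2|U|/n$ members. Each contains at most $\eta n$ points outside $\cS$. Therefore
$$|\cS|\ge(1-2\eta)|U|\ge(1-3\eta)\min\{1,n/v\}\,A.$$
By \eqref{density} and $\rho<1$, this forces $v\ge(1-o(1))n/\rho$. Hence
$$d=v+(1-o(1))n\ge(1-o(1))\frac{1+\rho}{\rho}\,n_B^*,$$
as required.
\end{IEEEproof}

It remains to prove Remark~\ref{rem}. In the scheme for Theorem~\ref{thm:a}, keep $\ell$ and put
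$$h=\big\lceil\min\{\rho_BB,\sqrt B\}^{1/3}\big\rceil,\qquad L=\lceil B/h\rceil.$$
Then $h\to\infty$, $h\le\ell\le L=o(B)$, and $h/L\le h^2/B=o(\rho_B)$. Abandon a probe as soon as, for some $j\in[h,\ell]$, at most $\theta j$ of its first $j$ samples equal $b$. Raise an alarm if this never happens. The preamble is now missed with probability at most $\delta=\sum_{j\ge h}e^{-\alpha j}=o(1)$. A probe of noise still raises an alarm with probability at most $p$. It continues past $j\ge h$ samples with probability at most $e^{-\alpha j}$, so its mean length is at most $h+\delta$. The error and delay analysis is otherwise unchanged. In \eqref{count}, $\ell$ is replaced by $h+\delta$, which makes the right side $o(\rho_B)$. By Markov's inequality, $\tau/T\le\rho_B$ with probability $1-o(1)$.

\end{document}
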